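\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title{Adaptive estimation of the invariant density of a jump diffusion:\\
a short proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an ergodic jump diffusion in dimension $d\ge3$, observed continuously on $[0,T]$.
Amorino and Gloter \cite{AG} proved an $L^2$ oracle inequality for a kernel estimator of its
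invariant density, with an anisotropic bandwidth selected by the Goldenshluger--Lepski method.

We give a short proof of this theorem which uses no transition density, no Berbee lemma and no
Talagrand inequality. The variance is bounded one Fourier mode at a time, by a single Euler step,
and concentration comes from the concavity of the square root. Apart from textbook analysis and
stochastic calculus, we quote only Harris' ergodic theorem. The proof also shows that most of the
assumptions on the jumps can be dropped.
\end{abstract}

\section{Introduction}

The invariant density $\mu$ of an ergodic diffusion can be estimated from a continuous trajectory
at a better rate than a density can from independent data. In several dimensions this was shown
by Dalalyan and Reiss \cite{DR}, and Strauch \cite{St} built adaptive estimators over anisotropic
classes. Amorino and Gloter \cite{AG} treated the equation with jumps
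\begin{equation}\label{eq:model}
dX_t=b(X_t)\,dt+a(X_t)\,dW_t+\gamma(X_{t-})\,dL_t ,
\end{equation}
where $W$ is a Brownian motion and $L$ a centred pure jump L\'evy process. For $d\ge3$ they select
the bandwidth $\tilde h$ of a kernel estimator from a set $\HT$, following Goldenshluger and Lepski
\cite{GL}. Their main result, \cite[Theorem 1]{AG}, states that on a compact set $A$
\begin{equation}\label{eq:AG}
\E\|\hat\mu_{\tilde h}-\mu\|_A^2\le c_1\inf_{h\in\HT}\big(B(h)+V(h)\big)+c_1e^{-c_2(\log T)^2},
\end{equation}
where $B(h)$ is the squared bias and $V(h)=kT^{-1}(h_1\cdots h_d)^{2/d-1}$.

The proof in \cite{AG} rests on four substantial results: the heat kernel estimate of Chen, Hu, Xie
and Zhang \cite{CHXZ}, the mixing criterion of Masuda \cite{Ma}, Berbee's lemma in the form of
\cite{Vi}, and Talagrand's inequality in the form of \cite{KR}. The same tools appear in later
work. Berbee's lemma and Talagrand's inequality give the adaptive result of \cite{AG2}, and a heat
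kernel bound is one of the hypotheses of the general framework of Dexheimer, Strauch and Trottner
\cite{DST}. We know of no proof of \eqref{eq:AG} that avoids them.

In this paper we prove \eqref{eq:AG} without any of the four. Three observations make this possible.

First, the loss is an $L^2$ norm, so it is enough to control Fourier modes. We show that
\[
\Var\Big(\int_0^T e^{i\langle\xi,X_t\rangle}dt\Big)\le \frac{CT}{|\xi|^2},
\]
and $V(h)$ then comes out of Plancherel's identity. For this bound we freeze the coefficients during
a time $|\xi|^{-2}$ and use only that the jumps have a second moment.

Second, $V(h)\ge k/T$, so any remainder of order $1/T$ is absorbed by the main term of
\eqref{eq:AG}. It therefore suffices to find one event, of probability $1-O(T^{-p})$ for every $p$,
on which all the stochastic errors are below their penalties. On this event the argument is
deterministic.

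Third, that event is provided by the inequality
\[
\sqrt{1+\|x+z\|^2}\le\sqrt{1+\|x\|^2}+\frac{\langle x,z\rangle}{\sqrt{1+\|x\|^2}}+\frac{\|z\|^2}{2},
\]
which reduces the growth of a sum in a Hilbert space to a scalar computation. We still cut the
trajectory into alternating blocks, but we need no independent copies of them.

Several of the devices we use are borrowed. Comparing Fourier transforms with those of one Euler
step is the method of Fournier and Printems \cite{FP}, who used it to prove absolute continuity.
We combine it with a martingale--coboundary decomposition in the manner of Gordin \cite{Go}; this
combination is the main new step. For independent summands, a bound like our Lemma~\ref{lem:dev}
follows from \cite{KR}, and sharper bounds for Hilbert-valued martingales are in Janz \cite{Ja}.
Our proof of that lemma is in the spirit of the pathwise inequalities of Beiglb\"ock and Siorpaes
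\cite{BS}. To verify the hypotheses of Harris' theorem we use a smoothed form of the Lyapunov
function of \cite{AG} and a standard coupling by change of measure, see \cite{Wa,BKS}. The
comparison of estimators in Section~\ref{ss:thm1} is the usual one from \cite{GL}.

Sections \ref{s:model} and \ref{s:est} describe the model and the estimator, and
Section~\ref{s:main} states the results. The variance bound is proved in Section~\ref{s:var} and
the oracle inequality in Section~\ref{s:adapt}. The Appendix proves the mixing property.

\section{Model Assumptions}\label{s:model}

In \eqref{eq:model}, $b$ takes values in $\R^d$, while $a$ and $\gamma$ take values in the
$d\times d$ matrices. The process $L$ is the compensated sum of its jumps and has L\'evy measure
$F$. We take $X_0$, $W$ and $L$ independent and assume the following.

\medskip\noindent
\textbf{A1.} \emph{The maps $b$, $a$, $\gamma$ are globally Lipschitz, $b$ is bounded, and
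$c^{-1}I\le a(x)\le cI$ for all $x$ and some $c\ge1$. Thus $a$ and $a^{-1}$ are bounded.}

\medskip\noindent
\textbf{A2 (Drift condition).} \emph{For some $\tilde C>0$, we have
$\langle x,b(x)\rangle\le-\tilde C|x|$ whenever $|x|$ is large enough.}

\medskip\noindent
\textbf{A3 (Jumps).} \emph{The map $\gamma$ is bounded, and
$\int|z|^2e^{\epsilon|z|}F(dz)<\infty$ for some $\epsilon>0$.}

\medskip
A1 and A2 are those of \cite{AG}, and A3 is a part of their third assumption. They also require $F$
to have full support and a density dominated by $c|z|^{-d-\alpha}$, a symmetry condition when
$\alpha=1$, and $\det\gamma\ne0$. We need none of this.

Under these assumptions \eqref{eq:model} has a unique strong solution, which is a Markov process
\cite[Chapter 6]{Ap}. We write $P_t$ for its semigroup and
$\dTV(\nu,\nu')=\sup_S|\nu(S)-\nu'(S)|$. By Lemma~\ref{lem:mix} below there is a unique invariant
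probability $\pi$. As in \cite{AG}, \emph{we work throughout with the stationary solution,
$X_0\sim\pi$, and suppose that $\pi$ has a bounded density $\mu$.} In that paper boundedness is part
of the standing assumption that $\mu$ lies in a H\"older class (Definition~\ref{def:holder}). The
mixing coefficient of $X$ is
\[
\beta_X(t):=\int \dTV\big(P_t(x,\cdot),\pi\big)\,\pi(dx).
\]

The norm of $L^2(\R^d)$ is written $\|\cdot\|$ and that of $L^2(A)$ is written $\|\cdot\|_A$. For
complex $Y$ we set $\Var Y=\E|Y-\E Y|^2$. The positive constants $c,C$ may change from line to
line. They never depend on $T$, on a bandwidth, on a frequency or on a starting point.

\section{Construction of the estimator}\label{s:est}

Let $K:\R\to\R$ be bounded, measurable and supported in $[-1,1]$, with $\int K=1$. For
$h\in(0,1]^d$ put
\[
\Pi_h:=\prod_{l=1}^d h_l,\qquad \sigma_h^2:=\Pi_h^{2/d-1},\qquad
\KK_h(y):=\frac1{\Pi_h}\prod_{l=1}^dK\Big(\frac{y_l}{h_l}\Big).
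\]
Then $\kappa:=\int|\KK_h|\ge1$ does not depend on $h$, and $\|\KK_h\|^2\le C/\Pi_h$. The kernel
estimator, its mean and its stochastic error are
\[
\hat\mu_h(x):=\frac1T\int_0^T\KK_h(x-X_t)\,dt,\qquad \mu_h:=\KK_h*\mu,\qquad
\zeta_h:=\hat\mu_h-\mu_h .
\]
Smoothness plays no part in the oracle inequality. It is needed only to turn that inequality into
a rate.

\begin{definition}\label{def:holder}
Let $\beta,\mathcal L\in(0,\infty)^d$ and let $m_l$ be the largest integer strictly below $\beta_l$.
The anisotropic H\"older class $\mathcal H_d(\beta,\mathcal L)$ consists of the functions $g$ such
that, for each $l$, the derivatives $\partial_l^jg$, $0\le j\le m_l$, are bounded by $\mathcal L_l$,
and $\partial_l^{m_l}g$ is $(\beta_l-m_l)$-H\"older in the $l$-th variable with constant
$\mathcal L_l$. We define $\bar\beta$ by $d/\bar\beta=\sum_l1/\beta_l$.
\end{definition}

\section{Main results}\label{s:main}

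From now on $d\ge3$.

\subsection{Mixing and variance bounds}

\begin{lemma}\label{lem:mix}
Under A1--A3, $X$ has a unique invariant probability $\pi$, and $\beta_X(t)\le Ce^{-ct}$.
\end{lemma}

The next proposition takes the place of the heat kernel estimate.

\begin{proposition}\label{prop:var}
Under A1--A3, for all $q>0$, $\xi\in\R^d\setminus\{0\}$ and $h\in(0,1]^d$,
\begin{align}
\Var\Big(\int_0^qe^{i\langle\xi,X_t\rangle}dt\Big)&\le \frac{Cq}{|\xi|^2},\label{eq:mode}\\
\E\Big\|\int_0^q\big(\KK_h(\cdot-X_t)-\mu_h\big)dt\Big\|^2&\le Cq\,\sigma_h^2.\label{eq:trace}
\end{align}
\end{proposition}

\subsection{Adaptive procedure}

We recall the procedure of \cite{AG}. Let $T\ge3$ and let $A\subset\R^d$ be compact. The set of
candidates $\HT\subset(0,1]^d$ is any non-empty set with at most $CT^C$ elements, all of which
satisfy
\begin{equation}\label{eq:range}
\frac{(\log T)^{2d}}{T^{d/3}}\le\Pi_h\le(\log T)^{-\frac{3d}{d-2}} .
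\end{equation}
For $h,\eta\in\HT$ let $\hat\mu_{h,\eta}:=\KK_h*\hat\mu_\eta=\hat\mu_{\eta,h}$. Given a constant
$k>0$, define
\[
V(h):=\frac{k\sigma_h^2}{T},\qquad
A(h):=\max_{\eta\in\HT}\big(\|\hat\mu_{h,\eta}-\hat\mu_\eta\|_A^2-V(\eta)\big)_+ ,
\]
and let $\tilde h$ minimise $A(h)+V(h)$ over $\HT$. The bias term is
$B(h):=\|\mu_h-\mu\|^2_{\tilde A}$, where $\tilde A$ is the set of points at distance at most
$2\sqrt d$ from $A$.

\begin{theorem}\label{th:oracle}
Under A1--A3 there are constants $k_0$ and $c_1$ such that, for all $k\ge k_0$ and $T\ge3$,
\[
\E\|\hat\mu_{\tilde h}-\mu\|_A^2\le c_1\inf_{h\in\HT}\big(B(h)+V(h)\big).
\]
In particular \eqref{eq:AG} holds, with any $c_2>0$.
\end{theorem}

The adaptive rate of \cite[Theorem 2]{AG} follows.

\begin{theorem}\label{th:rate}
Suppose that A1--A3 hold, that $\mu\in\mathcal H_d(\beta,\mathcal L)$ with $2\bar\beta+d>5$, and
that $\int x^jK(x)\,dx=0$ for all integers $1\le j\le\max_l\beta_l$. Let $\HT$ consist of all
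$h=(1/n_1,\dots,1/n_d)$, $n_l\in\mathbb N$, that satisfy \eqref{eq:range}, and fix $k\ge k_0$. Then
\[
\E\|\hat\mu_{\tilde h}-\mu\|_A^2\le C\,T^{-\frac{2\bar\beta}{2\bar\beta+d-2}} .
\]
\end{theorem}

The condition $2\bar\beta+d>5$ places the optimal bandwidth in the range \eqref{eq:range}. It is
implied by the condition $\bar\beta>1$, which the proof in \cite{AG} uses for the same purpose.

\section{Proof of the variance bound}\label{s:var}

For a bounded measurable $\rho:\R^d\to\mathbb C$, the covariance of $\rho(X_0)$ and $\rho(X_t)$ has
modulus at most $2\|\rho\|_\infty^2\beta_X(t)$. Hence, by Lemma~\ref{lem:mix},
\begin{equation}\label{eq:bdd}
\Var\Big(\int_0^q\rho(X_t)\,dt\Big)\le Cq\|\rho\|_\infty^2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:var}}

\begin{proof}
For $|\xi|\le1$, \eqref{eq:mode} follows from \eqref{eq:bdd}. Let $|\xi|>1$, and put
$\delta:=|\xi|^{-2}$ and $f(x):=e^{i\langle\xi,x\rangle}$. We shall solve the equation
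$w-P_\delta w=f$ up to an error of order $\sqrt\delta$.

Consider the Euler increment $Y_x:=b(x)\delta+a(x)W_\delta+\gamma(x)L_\delta$, and let $X^x$ be the
solution started at $x$. The coefficients are bounded and Lipschitz, and $\int|z|^2F(dz)<\infty$.
It\^o's isometry therefore gives $\E|X^x_s-x|^2\le Cs$ for $s\le1$, and then
\begin{equation}\label{eq:euler}
\E|Y_x|\le C\sqrt\delta,\qquad \E|Y_x-Y_{x'}|\le C\sqrt\delta\,|x-x'|,\qquad
\E|X^x_\delta-x-Y_x|\le C\delta .
\end{equation}
Let $m(x):=\E f(Y_x)$. As $W$ and $L$ are independent,
$|m(x)|\le\exp(-\delta|a(x)^\top\xi|^2/2)\le e^{-c}$. By \eqref{eq:euler},
$|m(x)-m(x')|\le C|\xi|\sqrt\delta\,|x-x'|=C|x-x'|$. So $g:=1/(1-m)$ is bounded and Lipschitz,
uniformly in $\xi$, and $w:=fg$ is bounded by $C$ and $C|\xi|$-Lipschitz. Using the third and then
the first bound in \eqref{eq:euler}, we get, uniformly in $x$,
\[
P_\delta w(x)=f(x)\,\E\big[f(Y_x)g(x+Y_x)\big]+O(|\xi|\delta)=f(x)m(x)g(x)+O(\sqrt\delta).
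\]
Since $g-mg=1$, the function $\rho:=f-(w-P_\delta w)$ satisfies $\|\rho\|_\infty\le C\sqrt\delta$.

Now set $M_t:=w(X_{t+\delta})-P_\delta w(X_t)$, so that
\[
f(X_t)=M_t+\big(w(X_t)-w(X_{t+\delta})\big)+\rho(X_t).
\]
Each of the three terms has an integral over $[0,q]$ with variance at most $Cq\delta$. For the
first, $M$ is bounded, and $\E M_s\overline{M_t}=0$ when $|t-s|\ge\delta$ by the Markov property.
The integral of the second telescopes and has modulus at most $C\min(q,\delta)\le C\sqrt{q\delta}$.
For the third we use \eqref{eq:bdd}. This proves \eqref{eq:mode}.

Let $\KK_h^\wedge$ be the Fourier transform of $\KK_h$, so that $|\KK_h^\wedge|\le\kappa$. By
Plancherel's identity and \eqref{eq:mode}, the left-hand side of \eqref{eq:trace} is at most
\[
Cq\int\frac{|\KK_h^\wedge(\xi)|^2}{|\xi|^2}\,d\xi
\le Cq\Big(\int_{|\xi|\le R}\frac{d\xi}{|\xi|^2}+\frac{\|\KK_h\|^2}{R^2}\Big)
\le Cq\Big(R^{d-2}+\frac1{R^2\Pi_h}\Big)
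\]
for every $R>0$. The choice $R=\Pi_h^{-1/d}$ gives \eqref{eq:trace}.
\end{proof}

\section{Proof of the adaptive procedure}\label{s:adapt}

All the probability needed for Theorem~\ref{th:oracle} is contained in the following statement,
which we prove after the two theorems.

\begin{proposition}\label{prop:event}
Under A1--A3 there is a constant $k_1$ such that, for all $T\ge3$, the event
\[
\Omega_T:=\big\{\|\zeta_\eta\|^2\le k_1\sigma_\eta^2/T\ \text{ for all }\eta\in\HT\big\}
\]
satisfies $\PP(\Omega_T^c)\le Ce^{-c(\log T)^{3/2}}$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:oracle}}\label{ss:thm1}

\begin{proof}
Take $k_0:=8\kappa^2k_1$ and fix $h\in\HT$. For every $\eta\in\HT$,
\[
\hat\mu_{h,\eta}-\hat\mu_\eta=(\KK_h*\zeta_\eta-\zeta_\eta)+\KK_\eta*(\mu_h-\mu).
\]
The kernels have $L^1$ norm $\kappa$ and are supported in $[-1,1]^d$, and
$A+[-1,1]^d\subset\tilde A$. Minkowski's integral inequality thus gives
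\[
\|\hat\mu_{h,\eta}-\hat\mu_\eta\|_A^2\le8\kappa^2\|\zeta_\eta\|^2+2\kappa^2B(h).
\]
On $\Omega_T$ we have $8\kappa^2\|\zeta_\eta\|^2\le V(\eta)$ for all $\eta$, and hence
$A(h)\le2\kappa^2B(h)$. By the definitions of $A(\cdot)$ and $\tilde h$, still on $\Omega_T$,
\begin{align*}
\|\hat\mu_{\tilde h}-\mu\|_A^2
&\le3\|\hat\mu_{\tilde h}-\hat\mu_{h,\tilde h}\|_A^2+3\|\hat\mu_{\tilde h,h}-\hat\mu_h\|_A^2
+3\|\hat\mu_h-\mu\|_A^2\\
&\le3\big(A(h)+V(\tilde h)\big)+3\big(A(\tilde h)+V(h)\big)+6\|\zeta_h\|^2+6B(h)\\
&\le6A(h)+7V(h)+6B(h)\ \le\ (12\kappa^2+6)B(h)+7V(h).
\end{align*}
Outside $\Omega_T$ we use
$\|\hat\mu_{\tilde h}-\mu\|_A^2\le2\|\KK_{\tilde h}\|^2+2\|\mu\|_\infty\le CT^{d/3}$, which holds
for every trajectory by \eqref{eq:range}. The contribution of $\Omega_T^c$ to the risk is therefore
at most $CT^{d/3}e^{-c(\log T)^{3/2}}\le C/T\le CV(h)$. Since $h$ was arbitrary, the theorem
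follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

\begin{proof}
Let $K^{(l)}$ denote convolution with $h_l^{-1}K(\cdot/h_l)$ in the $l$-th variable. Taylor's
formula and the vanishing moments give $\|K^{(l)}\mu-\mu\|_\infty\le Ch_l^{\beta_l}$. From
$\mu_h-\mu=\sum_lK^{(1)}\cdots K^{(l-1)}(K^{(l)}\mu-\mu)$ we get $B(h)\le C\sum_lh_l^{2\beta_l}$.

The grid has at most $T^{d^2/3}$ elements, so Theorem~\ref{th:oracle} applies. Put
$s:=2\bar\beta+d-2>3$ and $h_l:=1/\lceil T^{\bar\beta/(s\beta_l)}\rceil$. Then $\Pi_h$ is of order
$T^{-d/s}$, so $h\in\HT$ for large $T$, and $B(h)+V(h)\le CT^{-2\bar\beta/s}$. For bounded $T$ the
risk is bounded, by the last paragraph of the previous proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:event}}

We use the following deviation bound, proved in Section~\ref{ss:dev}.

\begin{lemma}\label{lem:dev}
Let $N\ge1$ be an integer, $\ell\ge1$ and $r>0$. Let $Z$ be a centred random element of a real
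separable Hilbert space, with law $\nu$, such that
\begin{equation}\label{eq:three}
\ell^2\|Z\|^2\le r^2\ \text{ a.s.},\qquad N\,\E\|Z\|^2\le r^2,\qquad
N\ell\sup_{\|u\|\le1}\E\langle u,Z\rangle^2\le r^2 .
\end{equation}
Let $Z_1,\dots,Z_N$ be adapted to a filtration $(\mathcal G_j)_{0\le j\le N}$, and suppose that the
conditional law $\nu_j$ of $Z_j$ given $\mathcal G_{j-1}$ satisfies
$\E\,\dTV(\nu_j,\nu)\le\varepsilon$ for each $j$. Then
\[
\PP\big(\|Z_1+\dots+Z_N\|\ge5r\big)\le e^{-\ell}+N\varepsilon .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:event}]
Put $\ell:=(\log T)^{3/2}$, $N:=\lceil T/(2\ell)\rceil$ and $q:=T/(2N)$. Since $1\le\ell\le T/2$,
we have $\ell/2\le q\le\ell$. Fix $\eta\in\HT$. The two sides of \eqref{eq:range} imply
\begin{equation}\label{eq:range2}
\ell^2\le\sigma_\eta^2,\qquad \ell^4\le CT\,\Pi_\eta^{2/d}.
\end{equation}
Let $Z:=\int_0^q(\KK_\eta(\cdot-X_t)-\mu_\eta)\,dt$, a centred element of $L^2(\R^d)$. We bound the
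three quantities in \eqref{eq:three}.

First, $\|Z\|\le2q\|\KK_\eta\|$, so $\ell^2\|Z\|^2\le C\ell^4/\Pi_\eta\le CT\sigma_\eta^2$ by
\eqref{eq:range2}. Second, $N\,\E\|Z\|^2\le CT\sigma_\eta^2$ by \eqref{eq:trace}. Third, let
$\|u\|\le1$. Then $\langle u,Z\rangle=\int_0^q(g(X_t)-\pi(g))\,dt$, where
$g(x):=\int u(y)\KK_\eta(y-x)\,dy$ has norm $\|g\|\le\kappa$. By the Cauchy--Schwarz inequality,
stationarity and \eqref{eq:range2},
\[
N\ell\,\E\langle u,Z\rangle^2\le N\ell q^2\pi(g^2)\le T\ell^2\kappa^2\|\mu\|_\infty
\le CT\sigma_\eta^2 .
\]
Thus \eqref{eq:three} holds with $r^2:=C_0T\sigma_\eta^2$, for a constant $C_0$.

Cut $[0,T]$ into $2N$ intervals of length $q$. Let $Z_1,\dots,Z_N$ be the integrals of
$\KK_\eta(\cdot-X_t)-\mu_\eta$ over the odd-numbered ones. Let $\mathcal G_0$ be trivial, and let
$\mathcal G_j$ be generated by the trajectory up to the end $t_j$ of the $j$-th of these intervals.
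Then $\nu_1=\nu$. For $j\ge2$, by the Markov property, $\nu_j$ is the law that $Z$ has when the
initial distribution is $P_q(X_{t_{j-1}},\cdot)$ instead of $\pi$. Hence
$\E\,\dTV(\nu_j,\nu)\le\beta_X(q)$. The same holds for the even-numbered intervals.

The two sums add up to $T\zeta_\eta$, so Lemmas \ref{lem:dev} and \ref{lem:mix} give
\[
\PP\big(T\|\zeta_\eta\|\ge10r\big)\le2e^{-\ell}+2N\beta_X(q)\le CTe^{-c\ell}.
\]
Take $k_1:=100C_0$ and sum over the at most $CT^C$ elements of $\HT$. The powers of $T$ are absorbed
by decreasing $c$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dev}}\label{ss:dev}

\begin{proof}
By scaling we may take $r=1$. Let $\phi(x):=\sqrt{1+\|x\|^2}$, fix $x$, and put $u:=x/\phi(x)$, so
that $\|u\|\le1$. By concavity of the square root,
\[
\phi(x+Z)-\phi(x)\le\frac{2\langle x,Z\rangle+\|Z\|^2}{2\phi(x)}
\le\langle u,Z\rangle+\frac{\|Z\|^2}2=:G .
\]
Conditions \eqref{eq:three} give $\ell G\le3/2$, $\E G\le1/(2N)$ and
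$\E G^2\le2\E\langle u,Z\rangle^2+\frac12\E\|Z\|^4\le5/(2N\ell)$. Since $e^y\le1+y+y^2$ for
$y\le3/2$, we get $\E e^{\ell G}\le1+3\ell/N\le e^{3\ell/N}$. Consequently the functions
\[
\Psi_j(x):=\min\big\{1,\ e^{\ell(\phi(x)-2-3j/N)}\big\},\qquad 0\le j\le N,
\]
satisfy $\E\Psi_j(x+Z)\le\Psi_{j-1}(x)$ for every $x$ and $j\ge1$. They take values in $[0,1]$, so
replacing $\nu$ by $\nu_j$ in this expectation costs at most $\dTV(\nu_j,\nu)$. With $S_0:=0$ and
$S_j:=Z_1+\dots+Z_j$, conditioning on $\mathcal G_{j-1}$ yields
\[
\E\Psi_j(S_j)\le\E\Psi_{j-1}(S_{j-1})+\varepsilon .
\]
It remains to note that $\Psi_0(0)=e^{-\ell}$ and that $\Psi_N(x)=1$ when $\|x\|\ge5$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:mix}}

We quote Harris' theorem in the following form \cite[Theorem 1.5]{HMS}. \emph{Let $(P_t)$ be a
Markov semigroup and $U\ge0$ a measurable function. Suppose that}
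\begin{itemize}
\item[(i)] \emph{for some $\lambda,C>0$, $P_tU\le e^{-\lambda t}U+C$ for all $t\ge0$;}
\item[(ii)] \emph{for every $R$, the supremum of $\dTV(P_1(x,\cdot),P_1(x',\cdot))$ over
$x,x'\in\{U\le R\}$ is less than $1$.}
\end{itemize}
\emph{Then there is a unique invariant probability $\pi$, and there are $c,C'>0$ such that
$\dTV(P_t(x,\cdot),\pi)\le C'(1+U(x))e^{-ct}$ for all $x$ and $t$.}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
It is enough to check (i) and (ii). Indeed, (i) gives
$\pi(U\wedge n)\le\pi\big((e^{-\lambda t}U+C)\wedge n\big)$. Letting $t\to\infty$ and then
$n\to\infty$ shows that $\pi(U)\le C$, so the conclusion of Harris' theorem can be integrated
against $\pi$.

\medskip\noindent
\emph{Condition (i).} Let $[x]:=\sqrt{1+|x|^2}$ and $U(x):=e^{\theta[x]}$, with $\theta>0$ and
$\theta\sup_x|\gamma(x)|\le\epsilon/2$. Then $\nabla U(x)=\theta U(x)x/[x]$ and
$|\nabla^2U(x)|\le\theta(\theta+1/[x])U(x)$, in operator norm. As $[\,\cdot\,]$ is $1$-Lipschitz
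and at least $1$, for $0\le s\le1$ we have
\[
|\nabla^2U(x+sy)|\le\theta\big(\theta+1/[x]\big)U(x)\,(1+|y|)e^{\theta|y|}.
\]
Let $\mathcal A$ be the generator of $X$. Its jump part is the integral against $F(dz)$ of
$U(x+y)-U(x)-\langle\nabla U(x),y\rangle$ at $y=\gamma(x)z$. By Taylor's formula, A1 and A3,
\[
\mathcal AU(x)\le\theta U(x)\Big(\frac{\langle x,b(x)\rangle}{[x]}+C\theta+\frac C{[x]}\Big),
\]
with $C$ independent of $\theta$. Fix $\theta$ so small that $C\theta\le\tilde C/2$. By A2 the
bracket is below $-\tilde C/4$ for large $|x|$. Hence $\mathcal AU\le-\lambda U+C$ with
$\lambda:=\theta\tilde C/4$. It\^o's formula for $e^{\lambda t}U(X_t)$, localisation and Fatou's
lemma give (i).

\medskip\noindent
\emph{Condition (ii).} Let $x,x'$ lie in the bounded set $\{U\le R\}$, and let $X$ start at $x$. On
$[0,1)$, let $X'$ start at $x'$ and solve \eqref{eq:model} with the same noises and the additional
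drift $(X_t-X'_t)/(1-t)$. By It\^o's formula and the Lipschitz bounds, $\Delta:=X-X'$ satisfies
\[
\frac d{dt}\E|\Delta_t|^2\le\Big(C-\frac2{1-t}\Big)\E|\Delta_t|^2,\qquad\text{so}\qquad
\E|\Delta_t|^2\le e^C(1-t)^2|x-x'|^2 .
\]
Therefore $v_t:=a(X'_t)^{-1}\Delta_t/(1-t)$ satisfies $\E\int_0^1|v_t|^2dt\le n/2$, for some $n>0$
depending on $R$ but not on $x,x'$. Let $\tau$ be the first time at which $\int_0^t|v_s|^2ds$
reaches $n$, with $\tau:=1$ if this does not happen before time $1$. By Markov's inequality,
$\PP(\tau<1)\le1/2$.

Let $X''$ start at $x'$ and solve \eqref{eq:model} with $W$ replaced by
$W'_t:=W_t+\int_0^{t\wedge\tau}v_s\,ds$. By pathwise uniqueness $X''=X'$ on $[0,\tau)$. Moreover
$\Delta_t\to0$ in $L^2$ as $t\uparrow1$, and almost surely no jump occurs at time $1$. Hence
$X''_1=X_1$ a.s.\ on $\{\tau=1\}$. Put
\[
D:=\exp\Big(-\int_0^\tau\langle v_s,dW_s\rangle-\frac12\int_0^\tau|v_s|^2ds\Big).
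\]
Since $\int_0^\tau|v_s|^2ds\le n$, we have $\E D^{-1}\le e^n$ and Girsanov's theorem applies. Under
$D\cdot\PP$ the pair $(W',L)$ has the original law of $(W,L)$, so $X''_1$ has law $P_1(x',\cdot)$.
For every Borel set $S$, the Cauchy--Schwarz inequality now gives
\[
P_1(x,S)\le\tfrac12+\PP(X''_1\in S)\le\tfrac12+\big(e^nP_1(x',S)\big)^{1/2}.
\]
So either $P_1(x',S)\ge e^{-n}/16$ or $P_1(x,S)\le3/4$. In both cases
$P_1(x,S)-P_1(x',S)\le1-e^{-n}/16$, which proves (ii).
\end{proof}

\end{document}
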